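\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\geL}{\geqslant_{\mathsf{L}}}
\newcommand{\gtL}{>_{\mathsf{L}}}
\newcommand{\geG}{\geqslant_{\mathsf{G}}}

\begin{document}

\title{Optimal Lexicographic Combination of Arbitrary Reduction Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
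\titlerunning{Optimal Lexicographic Combination of Reduction Pairs}
\institute{}
\maketitle

\begin{abstract}
Saito and Hirokawa gave a sufficient condition for the lexicographic
combination of two reduction pairs to be a reduction pair. We generalize their
theorem to a construction that accepts any finite sequence of reduction pairs,
with no side condition. For linear polynomial interpretations, Knuth--Bendix
orders and recursive path orders it yields the greatest reduction pair contained
in the lexicographic combination, and we obtain a necessary and sufficient
version of their criterion. Five linear interpretations combined in this way
solve a relative termination problem that no iteration of the earlier theorem
over the standard orders solves. For matrix interpretations we show that the
exact problem is undecidable, and we determine the best order that can be
defined by comparing coordinates.
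\end{abstract}

\section{Introduction}

When termination measures are combined lexicographically, a decrease in one
measure excuses an increase in every later one. In term rewriting this can be
too generous, because a context may hide the decrease and leave the increase
visible. Consider the termination of $\m{f}(\m{s}(x)) \to \m{f}(x)$ relative to
the rules
\begin{align*}
\m{p}(\m{a}(x)) &\to \m{s}(\m{p}(x)) & \m{p}(x) &\to \m{p}(\m{b}(x)) \\
\m{q}(\m{b}(x)) &\to \m{s}(\m{q}(x)) & \m{q}(x) &\to \m{q}(\m{a}(x))
\end{align*}
Three measures suggest themselves: the number of $\m{a}$'s that are not below a
$\m{q}$, the number of $\m{b}$'s that are not below a $\m{p}$, and the number of
$\m{s}$'s that are below neither. Their lexicographic combination orients all
rules, but it is not closed under contexts. It makes $\m{a}(x)$ greater than
$\m{b}(x)$, and yet $\m{q}(\m{b}(x))$ greater than $\m{q}(\m{a}(x))$.
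Nevertheless the measures do prove termination. The rules never ask the first
measure to excuse the second. They only ask the first two to excuse the third,
and a context that hides one of the first two measures also hides the third.

In the dependency pair framework~\cite{AG00,GTS05}, such measures are given as
\emph{reduction pairs}. It has long been known that monotone reduction pairs can
be combined lexicographically, see e.g.~\cite{BL87}. Building on work of
Touzet~\cite{T98} and of Zankl, Winkler and Middeldorp~\cite{ZWM15}, Saito and
Hirokawa~\cite{SH} extended this to non-monotone pairs. Their
\emph{combinability criterion} requires the first pair to be normal, and every
argument position to be monotone in the first pair or invariant in the second.
To our knowledge it is the most general criterion available. It does not apply
to the measures above, since the first two are not combinable in either order.

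We remove the hypothesis of this theorem. In our \emph{guarded combination},
measure $j$ may excuse a later measure $k$ exactly when these two satisfy the
condition on positions. The result is always a reduction pair, and its strict
order is the full lexicographic one (\cref{thm:guarded}).

The construction is best possible in two senses. For linear polynomial
interpretations, and for Knuth--Bendix and recursive path orders with argument
filtering, it is the \emph{greatest} reduction pair contained in the
lexicographic combination (\cref{thm:optimal}). For arbitrary pairs, no more
permissive rule based on the same information is sound (\cref{thm:profile}). We
also find out when the criterion of~\cite{SH} is necessary
(\cref{cor:exact,thm:converse}). The gain in power is strict, even if that
criterion may be iterated with any number of standard orders
(\cref{thm:separation}).

One would like an effective exact description for matrix
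interpretations~\cite{EWZ08} too. We prove that none exists
(\cref{thm:undecidable}). However, among the orders defined by comparing
coordinates, every matrix interpretation admits a greatest one that refines no
further than the lexicographic order, and it is computable (\cref{thm:sign}).
This subsumes the standard matrix interpretation, the echelon-form interpretation
of~\cite{SH}, and their combinations.

\paragraph{The structure of the paper.}
\Cref{sec:preliminaries} fixes notation. Guarded combination is introduced in
\cref{sec:guarded}, and \cref{sec:optimality} proves its optimality.
\Cref{sec:separation} contains the separating example, and \cref{sec:matrix}
treats matrix interpretations. Related work and open questions are collected in
\cref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

We use the standard notions of term rewriting~\cite{BN98}, over a signature
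$\FF$ and an infinite set of variables. An \emph{order pair}
$({\geqslant},{>})$ consists of a preorder and a strict order such that
$a \geqslant b > c \geqslant d$ implies $a > d$. It is \emph{normal} if
${>} \subseteq {\geqslant}$. A \emph{reduction pair} is an order pair on terms in
which $>$ is well-founded, both relations are closed under substitutions, and
$\geqslant$ is closed under contexts. Containment of pairs is meant
component-wise. We write $\DP(\RR)$ for the set of dependency pairs of a term
rewrite system (TRS) $\RR$.

\begin{theorem}[\textnormal{\cite{INVY17}}]
\label{thm:relative}
Suppose that $\SS$ is non-duplicating and that no defined symbol of $\RR$ occurs
in a right-hand side of $\SS$. If $\DP(\RR) \subseteq {>}$ and
$\RR \cup \SS \subseteq {\geqslant}$ for some reduction pair, then $\RR$ is
terminating relative to $\SS$.
\end{theorem}

The \emph{lexicographic combination} $({\geL},{\gtL})$ of reduction pairs
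$P_k = ({\geqslant_k},{>_k})$, $1 \leqslant k \leqslant n$, is defined as
follows. We have $s \gtL t$ if there is a $j$ with $s >_j t$ and
$s \geqslant_i t$ for all $i < j$. We have $s \geL t$ if there is such a $j$
with $j < n$, or if $s \geqslant_i t$ for all $i$. This is the binary
combination of~\cite{SH}, iterated with any bracketing. It has all properties
of a reduction pair, except that $\geL$ may fail to be closed under contexts.

A \emph{position} is a pair $p = (f,i)$ of a function symbol and one of its
argument indices, and $\Pos$ is the set of all positions. A \emph{$p$-context}
has the form $f(t_1,\ldots,\square,\ldots,t_m)$ with the hole as $i$-th argument.
Every context is a composition of such contexts, and we say that it \emph{passes
through} the corresponding positions. Following~\cite{SH}, a position $p$ is
\emph{monotone} for a reduction pair if $s > t$ implies $D[s] > D[t]$ for all
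$p$-contexts $D$. It is \emph{invariant} if $D[s] \geqslant D[t]$ for all
$p$-contexts $D$ and all terms $s$ and $t$. If a context $C$ passes through an
invariant position, then $C[s] \geqslant C[t]$ for all $s$ and $t$, and hence
$C[s] > C[t]$ never holds. The pair $P_1$ is \emph{combinable} with $P_2$ if
$P_1$ is normal and each position is monotone for $P_1$ or invariant for $P_2$.

\begin{theorem}[\textnormal{\cite[Section~3]{SH}}]
\label{thm:SH}
If $P_1$ is combinable with $P_2$, then their lexicographic combination is a
reduction pair.
\end{theorem}

Let $\AA$ be an algebra whose carrier has an order pair $({\geqslant},{>})$ with
$>$ well-founded. It is \emph{weakly monotone} if its functions preserve
$\geqslant$ in each argument. In that case, comparing the values of terms under
all assignments gives a reduction pair $({\geqslant_\AA},{>_\AA})$. A
\emph{matrix algebra} has carrier $\NN^d$ and functions
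$A_1\vec{x}_1 + \cdots + A_m\vec{x}_m + \vec{a}$ with entries in $\NN$. The $A_i$
are its \emph{coefficient matrices}. In a \emph{standard} matrix
interpretation~\cite{EWZ08}, $\geqslant$ is the component-wise order, and $>$
requires in addition a strict decrease of the first coordinate. For $d = 1$ we
speak of a \emph{linear interpretation}. An \emph{echelon-form}
interpretation~\cite[Section~5]{SH} uses the lexicographic order
$({\geqslant^\lex},{>^\lex})$ on $\NN^d$ and coefficient matrices in column
echelon form. These are exactly the matrices that preserve $\geqslant^\lex$, and
those with positive diagonal also preserve $>^\lex$.

Finally, KBO denotes the Knuth--Bendix order~\cite{KB70} with its reflexive
closure. RPO denotes the recursive path order~\cite{D82,KL80} with lexicographic
or multiset status, where $\geqslant$ adds equivalence up to permutation of
multiset arguments. Both use a strict well-founded precedence, and are combined
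with an argument filter~\cite{AG00} that does not repeat arguments.

\section{Guarded Combination}
\label{sec:guarded}

Let $P_1,\ldots,P_n$ be arbitrary reduction pairs. Since tools often know only
some of the monotone and invariant positions, we make this knowledge a
parameter.

\begin{definition}
\label{def:guarded}
A \emph{profile} assigns to each $k$ two disjoint sets $M_k, I_k \subseteq \Pos$,
consisting of monotone and of invariant positions of $P_k$, respectively. We
call $j$ a \emph{guard} of $k$, written $j \sqsubset k$, if $j < k$ and
$M_j \cup I_k = \Pos$. We write $s \geG t$ if for every $k$
\[
s \geqslant_k t \qquad\text{or}\qquad s >_j t \ \text{ for some } j \sqsubset k.
\]
The pair $({\geG},{\gtL})$ is the \emph{guarded combination} of $P_1,\ldots,P_n$.
\end{definition}

In the \emph{canonical} profile, $I_k$ consists of all invariant positions and
$M_k$ of all remaining monotone ones.

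\begin{lemma}
\label{lem:preorder}
The relation $\geG$ is a preorder contained in $\geL$.
\end{lemma}
\begin{proof}
First, $\sqsubset$ is transitive. Indeed, let $i \sqsubset j \sqsubset k$ and
$p \notin I_k$. Then $p \in M_j$, so $p \notin I_j$, and so $p \in M_i$.

Reflexivity of $\geG$ is clear. For transitivity let $s \geG t \geG u$ and fix
$k$. If no guard $j$ of $k$ satisfies $s >_j t$ or $t >_j u$, then
$s \geqslant_k t \geqslant_k u$. Otherwise take the least such $j$. Every guard
of $j$ is a smaller guard of $k$, so by minimality
$s \geqslant_j t \geqslant_j u$. At least one of these two steps is also strict,
and therefore $s >_j u$.

For the inclusion let $s \geG t$. If $s \geqslant_k t$ for all $k$, we are done.
Otherwise take the least $k$ for which this fails. Then $s >_j t$ for some
$j < k$, and $s \geqslant_i t$ for all $i < j$. Hence $s \geL t$.
\qed
\end{proof}

\begin{lemma}
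\label{lem:contexts}
The relation $\geG$ is closed under contexts.
\end{lemma}
\begin{proof}
Let $s \geG t$, let $D$ be a $p$-context, and fix $k$. If $s \geqslant_k t$ or
$p \in I_k$, then $D[s] \geqslant_k D[t]$. Otherwise $s >_j t$ for some
$j \sqsubset k$, and $p \in M_j$. Thus $D[s] >_j D[t]$.
\qed
\end{proof}

\begin{theorem}
\label{thm:guarded}
For all reduction pairs $P_1,\ldots,P_n$ and every profile, the guarded
combination is a reduction pair.
\end{theorem}
\begin{proof}
The relation $\geG$ inherits closure under substitutions from the $P_k$. It is
compatible with $\gtL$ because it is contained in $\geL$. The rest is
\cref{lem:preorder,lem:contexts}.
\qed
\end{proof}

\begin{remark}
\Cref{thm:SH} is the case $n = 2$ with $1 \sqsubset 2$. Let $M_1$ contain all
monotone positions of $P_1$, let $I_2$ contain all invariant positions of $P_2$,
and put $I_1 = M_2 = \emptyset$. Then
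${\geG} = {\geqslant_1} \cap ({\geqslant_2} \cup {>_1})$, which is $\geL$ when
$P_1$ is normal. At the other extreme, if there are no guards, then $\geG$ is the
intersection of the $\geqslant_k$. This corresponds to successive applications
of the reduction pair processor~\cite{GTS05}.
\end{remark}

\begin{example}
\label{ex:intro}
The measures of the introduction are the linear interpretations with
\begin{align*}
\m{a}_1(x) &= x+1 & \m{b}_2(x) &= x+1 & \m{s}_3(x) &= x+1 \\
\m{q}_1(x) &= 0 & \m{p}_2(x) &= 0 & \m{p}_3(x) &= \m{q}_3(x) = 0
\end{align*}
in which all other symbols, including $\m{f}^\sharp$, are the identity. The
canonical profile gives $1 \sqsubset 3$ and $2 \sqsubset 3$, but not
$1 \sqsubset 2$. All rules decrease weakly in all three components, except that
$\m{p}(\m{a}(x)) \to \m{s}(\m{p}(x))$ and $\m{q}(\m{b}(x)) \to \m{s}(\m{q}(x))$
increase in component~3. These two decrease strictly in its guards 1 and~2,
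respectively. As $\m{f}^\sharp(\m{s}(x)) \gtL \m{f}^\sharp(x)$, relative
termination follows from \cref{thm:relative,thm:guarded}.
\end{example}

\section{Optimality}
\label{sec:optimality}

To show that only guards can excuse component $k$, we use one test context
$C_k$. For each $j < k$ that is not a guard of $k$, choose a position
$p_j \notin M_j \cup I_k$ and a $p_j$-context. Let $C_k$ be the composition of
these contexts. By construction, $C_k$ passes
\begin{enumerate}[(T1)]
\item through no position in $I_k$,
\item only through positions in $M_j$, if $j \sqsubset k$, and
\item through some position outside $M_j$, if $j < k$ is not a guard of $k$.
\end{enumerate}

\begin{definition}
A normal reduction pair is \emph{cancellative} if
\[
s \geqslant t \iff D[s] \geqslant D[t]
\qquad\text{and}\qquad
s > t \iff D[s] > D[t]
\]
hold for all terms $s,t$ and all $p$-contexts $D$ such that $p$ is not invariant.
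\end{definition}

\begin{proposition}
\label{prop:cancellative}
The following reduction pairs are cancellative.
\begin{enumerate}[(a)]
\item
Those induced by an algebra on a well-ordered set whose functions are, in each
argument, strictly increasing or independent of that argument. Examples are
linear interpretations, and polynomial interpretations on the positive integers
with coefficients in $\NN$.
\item
KBOs and RPOs with argument filtering.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), note that a strictly increasing function on a total order preserves
and reflects both $\geqslant$ and $>$. Apply this under each assignment.

For (b), positions removed by the filter are invariant, and for a position onto
which the symbol is collapsed the claim is trivial. So it suffices to treat the
unfiltered orders. They are closed under contexts, and their equivalences clearly
cancel. Suppose $D[s] > D[t]$. For a KBO, the contribution of $D$ cancels from the
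variable condition and from the weights. If the weights differ we get $s > t$.
Otherwise the arguments are compared lexicographically, and again $s > t$. For
an RPO, suppose first that $u \geqslant D[t]$ for an argument $u$ of $D[s]$. Then
$u$ is not an argument of $D[t]$, so $s = u \geqslant D[t] > t$. Otherwise the
arguments are compared lexicographically or as multisets, and the common ones
cancel.
\qed
\end{proof}

\begin{theorem}
\label{thm:optimal}
Let $P_1,\ldots,P_n$ be cancellative, and take the canonical profile. Then
\[
s \geG t \iff C[s] \geL C[t] \ \text{ for all contexts } C.
\]
Hence the guarded combination is the greatest reduction pair contained in the
lexicographic combination.
\end{theorem}
\begin{proof}
The direction from left to right follows from \cref{lem:preorder,lem:contexts}.
Suppose that $s \geG t$ fails. Then there is a $k$ such that
$s \not\geqslant_k t$, and $s \not>_j t$ for all $j \sqsubset k$. Let $C = C_k$,
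and observe that $M_j = \Pos \setminus I_j$ for all $j$.

By (T1) and cancellation, $C[s] \not\geqslant_k C[t]$. By normality also
$C[s] \not>_k C[t]$. Moreover, $C[s] \not>_j C[t]$ for all $j < k$. For a guard
$j$ this follows from (T2) and cancellation. For any other $j$ it follows from
(T3), as $C$ passes through an invariant position of $P_j$. Therefore
$C[s] \geL C[t]$ fails.
\qed
\end{proof}

So, to decide whether \emph{some} reduction pair inside the lexicographic
combination orients a set of rules, it suffices to compare each rule in each
component. We also obtain an exact version of \cref{thm:SH}.

\begin{corollary}
\label{cor:exact}
The lexicographic combination of cancellative pairs is a reduction pair if and
only if ${\geL} = {\geG}$ for the canonical profile. For $n = 2$ this holds if and
only if $P_1$ is combinable with $P_2$ or ${>_1} \subseteq {\geqslant_2}$.
\end{corollary}
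\begin{proof}
The first claim is immediate from \cref{thm:optimal}. For the second, the
combinable case is \cref{thm:SH}. In the other case $1$ is not a guard of $2$, so
${\geG} = {\geqslant_1} \cap {\geqslant_2}$. Since $P_1$ is normal, this equals
${\geL} = {>_1} \cup ({\geqslant_1} \cap {\geqslant_2})$ exactly when
${>_1} \subseteq {\geqslant_2}$.
\qed
\end{proof}

\begin{example}
The second alternative does occur. Over the signature $\{\m{a},\m{f}\}$ let
$\m{a}_1 = \m{a}_2 = 0$, $\m{f}_1(x) = 1$ and $\m{f}_2(x) = x+1$. The position of
$\m{f}$ is neither monotone for $P_1$ nor invariant for $P_2$. But $s >_1 t$
forces $t = \m{a}$, so ${>_1} \subseteq {\geqslant_2}$.
\end{example}

This example depends on $>_1$ having maximal terms. Call a reduction pair
\emph{unbounded} if for each term $t$ there is a term $s > t$. By closure under
substitutions, a single inequality $u > x$ with $x$ a variable ensures this. For
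unbounded pairs \cref{thm:SH} has a converse, which does not need cancellation.

\begin{theorem}
\label{thm:converse}
Let $P_1$ and $P_2$ be unbounded normal reduction pairs, for each of which every
position is monotone or invariant. Their lexicographic combination is a
reduction pair if and only if $P_1$ is combinable with $P_2$.
\end{theorem}
\begin{proof}
Suppose that $\geL$ is closed under contexts and the pairs are not combinable.
Then some position $p$ is invariant for $P_1$ and monotone for $P_2$. Take a
$p$-context $D$, a variable $x$, a term $s >_1 D[x]$, and a variable $y$ that
occurs in neither $s$ nor $D$. Invariance gives $s >_1 D[y]$, and hence
$u \geL D[D[y]]$ for $u = D[s]$. Again by invariance, $u \not>_1 D[D[y]]$. So
$u \geqslant_2 D[D[y]]$. Substituting a term $v >_2 u$ for $y$ yields
\[
u \geqslant_2 D[D[v]] >_2 D[D[u]].
\]
As $p$ is monotone for $P_2$, we get an infinite sequence
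$u >_2 D^2[u] >_2 D^4[u] >_2 \cdots$, a contradiction. The other direction is
\cref{thm:SH}.
\qed
\end{proof}

For arbitrary pairs, $s \geG t$ is decided from the profile and the two sets
$S = \{ j \mid s >_j t \}$ and $W = \{ j \mid s \geqslant_j t \}$. For normal
pairs we have $S \subseteq W$. The next theorem says that accepting any further
such pattern would be unsound.

\begin{theorem}
\label{thm:profile}
Let $M_j, I_j \subseteq \Pos$ be disjoint for $1 \leqslant j \leqslant n$, and
let $S \subseteq W \subseteq \{1,\ldots,n\}$. Suppose that some $k \notin W$ has
no guard in $S$. Then there are $n$ linear interpretations with this profile,
over $\FF$ and two fresh constants $\m{a}$ and $\m{b}$, such that
\[
S = \{ j \mid \m{a} >_j \m{b} \}, \qquad
W = \{ j \mid \m{a} \geqslant_j \m{b} \}, \qquad
C_k[\m{b}] \gtL C_k[\m{a}].
\]
In particular, no reduction pair $({\geqslant},{\gtL})$ satisfies
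$\m{a} \geqslant \m{b}$.
\end{theorem}
\begin{proof}
For $f \in \FF$ put $f_k(x_1,\ldots,x_m) = \sum_{(f,i) \notin I_k} x_i$, and for
$j \neq k$ put $f_j(x_1,\ldots,x_m) = \sum_{(f,i) \in M_j} x_i$. Let
$(\m{a}_j,\m{b}_j)$ be $(1,0)$ if $j \in S$, $(0,0)$ if $j \in W \setminus S$, and
$(0,1)$ otherwise. The given sets form a profile, and the first two equations
hold. By (T1) we have $C_k[\m{b}] >_k C_k[\m{a}]$. It remains to show
$C_k[\m{b}] \geqslant_j C_k[\m{a}]$ for $j < k$. If $j$ is a guard of $k$, then
$j \notin S$ and so $\m{b} \geqslant_j \m{a}$. Otherwise, by (T3), $C_k$ passes
through a position with coefficient $0$ in the $j$-th interpretation.
\qed
\end{proof}

\section{Termination with Two Independent Generators}
\label{sec:separation}

\Cref{ex:intro} only shows that three particular measures are not combinable. We
now modify it so that no choice of standard orders helps. Let
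$\RR = \{ \m{f}(\m{s}(x)) \to \m{f}(x),\ \m{f}(\m{0}) \to \m{0} \}$, and let $\SS$
consist of the rules
\begin{alignat*}{4}
1\colon &\;& \m{p}(\m{a}(x)) &\to \m{s}(\m{p}(x)) &\hspace{4em}
5\colon &\;& \m{q}(\m{b}(x)) &\to \m{s}(\m{q}(x)) \\
2\colon && \m{p}(x) &\to \m{p}(\m{h}(x)) &
6\colon && \m{q}(x) &\to \m{q}(\m{g}(x)) \\
3\colon && \m{g}(x) &\to \m{g}(\m{a}(x)) &
7\colon && \m{h}(x) &\to \m{h}(\m{b}(x)) \\
4\colon && \m{g}(x) &\to x &
8\colon && \m{h}(x) &\to x
\end{alignat*}
Here $\m{g}$ and $\m{h}$ generate arbitrarily many $\m{a}$'s and $\m{b}$'s. The
only dependency pair of $\RR$ is $\m{f}^\sharp(\m{s}(x)) \to \m{f}^\sharp(x)$.

\begin{example}
\label{ex:five}
Take five linear interpretations with $\m{0}_k = 0$, as in the left table. Each
maps one symbol to $x+1$, some symbols to $0$, and the others to the identity.
\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}l@{\quad}l}
\toprule
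$k$ & $x+1$ & $0$ & guards \\
\midrule
1 & $\m{g}$ & $\m{q}$ & none \\
2 & $\m{a}$ & $\m{q},\m{g}$ & 1 \\
3 & $\m{h}$ & $\m{p}$ & none \\
4 & $\m{b}$ & $\m{p},\m{h}$ & 3 \\
5 & $\m{s}$ & $\m{p},\m{q},\m{g},\m{h}$ & 1,\,2,\,3,\,4 \\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{c@{\quad}ccccc}
\toprule
rule & 1 & 2 & 3 & 4 & 5 \\
\midrule
1 & $=$ & $>$ & $=$ & $=$ & $\times$ \\
4 & $>$ & $\times$ & $=$ & $=$ & $\times$ \\
5 & $=$ & $=$ & $=$ & $>$ & $\times$ \\
8 & $=$ & $=$ & $>$ & $\times$ & $\times$ \\
$\m{f}^{(\sharp)}(\m{s}(x)) \to \m{f}^{(\sharp)}(x)$
  & $=$ & $=$ & $=$ & $=$ & $>$ \\
\bottomrule
\end{tabular}
\end{center}
The right table compares the two sides of the rules, where $\times$ means that
weak decrease fails. The sides of all other rules are equal in every component.
Each $\times$ has a guard with a strict decrease, so
$\RR \cup \SS \subseteq {\geG}$ and $\DP(\RR) \subseteq {\gtL}$. Thus $\RR$ is
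terminating relative to $\SS$.
\end{example}

Call a reduction pair \emph{basic} if it is given by
\begin{enumerate}[(i)]
\item a weakly monotone algebra on a well-ordered set, such as a polynomial,
max/plus, ordinal or echelon-form interpretation,
\item a standard matrix interpretation, or
\item a KBO or RPO with argument filtering.
\end{enumerate}
Call it \emph{sequential} if it is built from basic pairs by any number of
applications of \cref{thm:SH}. A sequential pair $({\geqslant},{>})$ is the
lexicographic combination of a list $P_1,\ldots,P_n$ of basic pairs. The
\emph{level} of an inequality $s > t$ is the least $j$ with $s >_j t$. Since basic
pairs are normal, we have:
\begin{equation}
\label{eq:level}
\text{if $s \geqslant t$ and $s \not\geqslant_l t$, then $s > t$ with level less
than $l$.}
\end{equation}

\begin{lemma}
\label{lem:levels}
In a sequential pair, let $s > t$ have level $j$ and let $C[u] > C[v]$ have level
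$k > j$. Then $C[s] > C[t]$.
\end{lemma}
\begin{proof}
We use induction on the construction. For a basic pair the claim is vacuous. Let
the pair be the combination of sequential pairs $Q$ and $Q'$, where $Q$ is
combinable with $Q'$. If $j$ and $k$ both belong to $Q$, the induction hypothesis
gives $C[s] >_Q C[t]$. If both belong to $Q'$, it gives $C[s] >_{Q'} C[t]$, and
$C[s] \geqslant_Q C[t]$ follows from $s \geqslant_Q t$. In the remaining case
$s >_Q t$ and $C[u] >_{Q'} C[v]$. Then $C$ passes through no invariant position
of $Q'$. By combinability it passes only through monotone positions of $Q$, so
$C[s] >_Q C[t]$.
\qed
\end{proof}

Put $U = \m{f}^\sharp(\m{p}(\square))$ and $V = \m{f}^\sharp(\m{q}(\square))$.

\begin{lemma}
\label{lem:tame}
No pair of kind \textnormal{(ii)} or \textnormal{(iii)} orients rules $7$ and $8$
weakly and satisfies $V[\m{b}(x)] > V[x]$.
\end{lemma}
\begin{proof}
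Suppose otherwise. In case (ii) we have $\m{h}(\m{0}) \geqslant \m{b}^m(\m{0})$
for all $m$. Only finitely many vectors lie below the value of $\m{h}(\m{0})$. So
$\m{b}^m(\m{0})$ and $\m{b}^{m'}(\m{0})$ have the same value for some $m < m'$,
contradicting $V[\m{b}^{m'}(\m{0})] > V[\m{b}^m(\m{0})]$. In case (iii) the
position of $\m{h}$ is not invariant, since $\m{h}(y) \geqslant x$ is impossible
for distinct variables. By \cref{prop:cancellative}, rule~7 gives
$x \geqslant \m{b}(x)$. Hence $V[x] \geqslant V[\m{b}(x)]$, a contradiction.
\qed
\end{proof}

\begin{theorem}
\label{thm:separation}
No sequential reduction pair satisfies $\SS \subseteq {\geqslant}$ and
$\DP(\RR) \subseteq {>}$.
\end{theorem}
\begin{proof}
Suppose that one does. By rules 1 and 5 we have $U[\m{a}(x)] > U[x]$ and
$V[\m{b}(x)] > V[x]$. Let $k$ and $l$ be the levels of these inequalities. The
problem is symmetric under exchanging $\m{a},\m{g},\m{p}$ with
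$\m{b},\m{h},\m{q}$, so we may assume $l \leqslant k$.

We claim that $\geqslant_l$ contains rules 3, 4, 7 and 8. If it misses rule 7 or
8, then by \eqref{eq:level} that rule decreases strictly with a level less than
$k$. By \cref{lem:levels}, one of the last two steps in
\[
U[x] \geqslant U[\m{h}(x)] \geqslant U[\m{h}(\m{b}(x))] \geqslant U[\m{b}(x)]
\]
is then strict. This gives the infinite sequence
$U[x] > U[\m{b}(x)] > U[\m{b}(\m{b}(x))] > \cdots$. Rules 3 and 4 are treated in
the same way, using $V$ and its level $l$.

Next, $U[x] \geqslant U[\m{h}(x)]$ and $V[x] \geqslant V[\m{g}(x)]$ hold by rules
2 and 6. Neither is strict, since rules 8 and 4 give the converse inequalities.
By \eqref{eq:level}, both hold for $\geqslant_l$.

By \cref{lem:tame}, $P_l$ is of kind (i), so it compares any two ground terms. If
$\m{g}(\m{0}) \geqslant_l \m{h}(\m{0})$, we obtain the contradiction
\[
V[\m{0}] \geqslant_l V[\m{g}(\m{0})] \geqslant_l V[\m{h}(\m{0})]
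\geqslant_l V[\m{b}(\m{0})] >_l V[\m{0}].
\]
Thus $\m{h}(\m{0}) >_l \m{g}(\m{0})$. If $l = k$, we obtain the contradiction
\[
U[\m{0}] \geqslant_l U[\m{h}(\m{0})] \geqslant_l U[\m{g}(\m{0})]
\geqslant_l U[\m{a}(\m{0})] >_l U[\m{0}].
\]
So $l < k$. We have $\m{h}(\m{0}) >_l \m{g}(\m{0}) \geqslant_l \m{0}$ and
$\m{h}(\m{0}) \geqslant \m{0}$. Hence $\m{h}(\m{0}) > \m{0}$ with level at most
$l$. Now \cref{lem:levels} yields
$U[\m{h}(\m{0})] > U[\m{0}] \geqslant U[\m{h}(\m{0})]$, the final contradiction.
\qed
\end{proof}

As there is only one dependency pair, repeated use of the reduction pair
processor with sequential pairs does not solve the problem either.

\section{Sign-Ordered Matrix Interpretation}
\label{sec:matrix}

Matrix interpretations need not be cancellative, because a matrix can erase
some coordinates and move others. We now track coordinates individually. Fix a
matrix algebra $\MM$ on $\NN^d$, with no restriction on its matrices. Let
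$\Gamma$ be the set of all products of its coefficient matrices, including the
identity matrix. For $X \subseteq \{1,\ldots,d\}$ put
\[
A[X] = \{ i \mid A_{i,j} > 0 \text{ for some } j \in X \}.
\]
Then $(AB)[X] = A[B[X]]$ and $A[X \cup Y] = A[X] \cup A[Y]$. We set
$\min\emptyset = \infty$.

\begin{definition}
We say that $X$ \emph{covers} $Y$ if $\min A[X] < \min A[Y]$ for all
$A \in \Gamma$ with $A[Y] \neq \emptyset$. We write
$\vec{x} \geqslant^\sgn \vec{y}$ if $\{ i \mid x_i > y_i \}$ covers
$\{ i \mid x_i < y_i \}$.
\end{definition}

A relation on $\NN^d$ is \emph{sign-determined} if whether it relates $\vec{x}$
to $\vec{y}$ depends only on the signs of the numbers $x_i - y_i$. The
component-wise order, $\geqslant^\lex$ and $\geqslant^\sgn$ are all of this kind.

\begin{lemma}
\label{lem:cover}
Suppose that $X$ covers $Y$.
\begin{enumerate}[(a)]
\item If $X'$ covers $Y'$, then $X \cup X'$ covers $Y \cup Y'$.
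\item If $B \in \Gamma$, then $B[X]$ covers $B[Y]$.
\item If $X \setminus Y \subseteq X'$ and $Y' \subseteq Y$, then $X'$ covers $Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims (a) and (b) follow from the two identities above. For (c), let
$A[Y'] \neq \emptyset$. Then $\min A[X] < \min A[Y]$, so the least element of
$A[X]$ lies in $A[X \setminus Y]$. Hence
$\min A[X'] \leqslant \min A[X] < \min A[Y] \leqslant \min A[Y']$.
\qed
\end{proof}

\begin{theorem}
\label{thm:sign}
For every matrix algebra $\MM$, the relation $\geqslant^\sgn$ is the greatest
sign-determined relation contained in $\geqslant^\lex$ for which $\MM$ is weakly
monotone. It is a preorder, and $\MM$ with $({\geqslant^\sgn},{>^\lex})$ induces a
reduction pair. Over a finite signature both relations of this pair are
decidable.
\end{theorem}
\begin{proof}
Reflexivity is clear, and the identity matrix shows
${\geqslant^\sgn} \subseteq {\geqslant^\lex}$. Let
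$\vec{x} \geqslant^\sgn \vec{y}$, and let $X$ and $Y$ be the sets of positive and
of negative coordinates of $\vec{x} - \vec{y}$.

For transitivity, let $\vec{y} \geqslant^\sgn \vec{z}$ with corresponding sets
$X'$ and $Y'$. The vector $\vec{x} - \vec{z}$ is positive on
$(X \cup X') \setminus (Y \cup Y')$ and can be negative only on $Y \cup Y'$. So
$\vec{x} \geqslant^\sgn \vec{z}$ by \cref{lem:cover}(a) and (c). For weak
monotonicity, let $B$ be a coefficient matrix. The vector $B(\vec{x} - \vec{y})$
is positive on $B[X] \setminus B[Y]$ and can be negative only on $B[Y]$. So
\cref{lem:cover}(b) and (c) apply. Thus we obtain a reduction pair.

For maximality, let $\succeq$ be any relation with the three stated properties.
Suppose that $\vec{x} \succeq \vec{y}$, and that the associated set $X$ does not
cover $Y$. Then there is an $A \in \Gamma$ such that $i = \min A[Y]$ is finite and
$i \leqslant \min A[X]$. Let $\vec{x}'$ be the characteristic vector of $X$. Let
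$\vec{y}'$ be $N$ times that of $Y$, where $N$ exceeds the sum of the $i$-th row
of $A$. The signs are unchanged, so $\vec{x}' \succeq \vec{y}'$. Repeated use of
weak monotonicity gives $A\vec{x}' + \vec{c} \succeq A\vec{y}' + \vec{c}$ for some
vector $\vec{c}$. These two vectors agree before coordinate $i$, where the second
is larger. This contradicts ${\succeq} \subseteq {\geqslant^\lex}$.

Finally, covering depends only on the zero patterns of the matrices in $\Gamma$,
which form a computable finite set. Hence each comparison of terms is a sentence
of Presburger arithmetic.
\qed
\end{proof}

We call this pair the \emph{sign-ordered interpretation} of $\MM$. By maximality
it contains the standard interpretation of $\MM$, and it is the echelon-form
interpretation whenever the latter exists. It also absorbs combinations. For
matrix interpretations, take the profile used in~\cite{SH}. A position is in $I_k$
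if its matrix is zero. It is in $M_k$ if the top left entry is positive (standard
case) or the whole diagonal is positive (echelon-form case).

\begin{corollary}
\label{cor:blocks}
With this profile, every guarded combination of standard and echelon-form
interpretations is contained in a single sign-ordered interpretation.
\end{corollary}
\begin{proof}
Let $\MM$ be the product algebra, whose matrices are block diagonal. Apply the
formula of \cref{def:guarded} to its vectors, comparing the $k$-th blocks by the
order pair of the $k$-th interpretation. The resulting relation is
sign-determined. The argument of \cref{lem:contexts} shows that $\MM$ is weakly
monotone for it. It is contained in $\geqslant^\lex$, because the first block in
which two related vectors differ must decrease weakly. So it is contained in
$\geqslant^\sgn$. Now $s \geG t$ implies this relation, and $s \gtL t$ implies
$>^\lex$, between the values of $s$ and $t$ under every assignment.
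\qed
\end{proof}

\begin{example}
Let $\m{f}_\MM(x_1,x_2,x_3) = (x_2,x_1,x_3)$, and let all other coefficient
matrices be the identity. Then $\{1\}$ and $\{2\}$ both cover $\{3\}$. So the
third coordinate may increase if one of the first two decreases and neither
increases. The matrix of $\m{f}$ is not in echelon form. If we split $\MM$ into
blocks of dimensions 2 and 1, the above profile provides no guard.
\end{example}

Can we drop the restriction to signs, and obtain effective analogues of
\cref{thm:optimal,cor:exact}? The answer is negative.

\begin{theorem}
\label{thm:undecidable}
Given two standard matrix interpretations $\AA$ and $\BB$ over a finite
signature, it is undecidable
\begin{enumerate}[(a)]
\item whether their lexicographic combination is a reduction pair, and
\item whether $C[\m{a}] \geL C[\m{b}]$ holds for all contexts $C$, for given
constants $\m{a}$ and $\m{b}$.
\end{enumerate}
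\end{theorem}
\begin{proof}
We reduce from the modified Post correspondence problem~\cite{HU79}. Given pairs
$(u_i,v_i)$, $1 \leqslant i \leqslant m$, of words over $\{1,2\}$, it asks whether
$u_1u_{i_1}\cdots u_{i_r} = v_1v_{i_1}\cdots v_{i_r}$ for some $r \geqslant 0$
and indices $i_1,\ldots,i_r$. Let $K = m+3$. For a word $w = c_1 \cdots c_e$ over
$\{1,\ldots,K-1\}$ put $\langle w \rangle = \sum_j c_jK^{j-1}$ and
$\phi_w(x) = \langle w \rangle + K^e x$. This coding is injective, and
$\phi_w(\langle w' \rangle) = \langle ww' \rangle$. In both parts we make the
property equivalent to the absence of a solution.

(a) Take a constant $\m{c}$ and unary symbols
$\m{f}_1,\ldots,\m{f}_m,\m{l},\m{r},\m{g}$. Define $\AA$ on $\NN^6$ by
$\m{c}_\AA = \m{g}_\AA(\vec{x}) = \vec{0}$ and
\begin{align*}
(\m{f}_i)_\AA(\vec{x}) &= (0,\ \phi_i(x_2),\ \phi_{u_i}(x_3),\ \phi_{v_i}(x_4),\ 0,\ 0) \\
\m{l}_\AA(\vec{x}) &= (1,\ 0,\ 0,\ 0,\ x_2,\ \phi_{u_1}(x_3)) \\
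\m{r}_\AA(\vec{x}) &= (0,\ 0,\ 0,\ 0,\ x_2,\ \phi_{v_1}(x_4))
\end{align*}
The algebra $\BB$ on $\NN^7$ computes coordinates 2--6 as $\AA$ does. Its first
coordinate is $1$ for $\m{r}$ and $0$ for the other symbols. Its seventh
coordinate is $x_1+x_5+x_6$ for $\m{g}$ and $0$ for the other symbols. Coordinates
2--6 depend only on one another, so they agree in $\AA$ and $\BB$ for every term.

Closure under contexts can fail only for terms $s >_\AA t$. For each unary symbol
$f$ we then have $f(s) \geqslant_\AA f(t)$ but not $f(s) >_\AA f(t)$. So closure
holds exactly when $s >_\AA t$ implies $f(s) \geqslant_\BB f(t)$ for all $f$. This
is automatic for $f \neq \m{g}$, as coordinates 1 and 7 are then constant.

Now $s >_\AA t$ forces $s = \m{l}(s')$, and $t$ is not a variable. Moreover,
coordinates 5 and 6 of $s$ are at least those of $t$ under every assignment.
Therefore $\m{g}(s) \geqslant_\BB \m{g}(t)$ fails exactly when $t = \m{r}(t')$ and
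coordinates 5 and 6 of $s$ and $t$ coincide under some assignment. Their
differences are affine functions that are non-negative on all assignments, so in
that case they also vanish under the zero assignment. Write
$s' = \m{f}_{i_1}(\cdots\m{f}_{i_r}(s'')\cdots)$ with $r$ maximal. Under the zero
assignment coordinates 2--4 of $s''$ are $0$. Hence coordinates 5 and 6 of $s$ are
$\langle i_1 \cdots i_r \rangle$ and $\langle u_1u_{i_1} \cdots u_{i_r} \rangle$.
The same holds for $t$, with its own indices and $v$ in place of $u$. Equality in
both coordinates thus gives a solution. Conversely, for a solution put
$t' = \m{f}_{i_1}(\cdots\m{f}_{i_r}(\m{c})\cdots)$. Then
$\m{l}(t') >_\AA \m{r}(t')$, while
$\m{g}(\m{l}(t')) \geqslant_\BB \m{g}(\m{r}(t'))$ fails.

(b) Take constants $\m{a},\m{b}$ and unary symbols
$\m{f}_1,\ldots,\m{f}_m,\m{g}$. Let $\AA$ be the linear interpretation with
$\m{a}_\AA = 1$, $\m{b}_\AA = 0$, $(\m{f}_i)_\AA(x) = x$ and $\m{g}_\AA(x) = 0$.
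Put $\mu(x,y) = (1,x,y,x^2,y^2,xy)^T$. Expanding products gives matrices $B_i$
over $\NN$ with $B_i\,\mu(x,y) = \mu(\phi_{u_i}(x),\phi_{v_i}(y))$. Define $\BB$
on $\NN^6 \times \NN^6$ by
\[
\m{a}_\BB = (\mu(0,0),\vec{0}) \qquad
\m{b}_\BB = (\vec{0},\mu(0,0)) \qquad
(\m{f}_i)_\BB(\vec{x},\vec{y}) = (B_i\vec{x},B_i\vec{y})
\]
The first coordinate of $\m{g}_\BB(\vec{x},\vec{y})$ is
$(0,0,0,1,1,0)B_1\vec{x} + (1,0,0,0,0,2)B_1\vec{y}$, and its other coordinates
are $0$.

If $C$ contains no $\m{g}$, then $C[\m{a}] >_\AA C[\m{b}]$. Otherwise the two
terms have the same value in $\AA$, and we need
$C[\m{a}] \geqslant_\BB C[\m{b}]$. Since $\geqslant_\BB$ is closed under contexts,
it suffices to consider $C = \m{g}(\m{f}_{i_1}(\cdots\m{f}_{i_r}(\square)\cdots))$.
The inequality then reads $x^2+y^2 \geqslant 2xy+1$, where
$x = \langle u_1u_{i_1}\cdots u_{i_r} \rangle$ and
$y = \langle v_1v_{i_1}\cdots v_{i_r} \rangle$. It holds exactly when $x \neq y$.
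\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Any reduction pairs can be combined lexicographically, provided that an increase
is excused only by a guard. For cancellative pairs this gives the greatest
possible reduction pair. For matrix interpretations the greatest one cannot be
computed, and sign-ordered interpretations are the best substitute based on
coordinate comparisons. We close with related work and open questions.

The notions of monotone and invariant position, and the condition that defines a
guard, are due to Saito and Hirokawa~\cite{SH}. The proof of \cref{lem:contexts}
is their argument, applied to one component at a time. They credit
Touzet~\cite{T98} for inspiration, and Zankl, Winkler and
Middeldorp~\cite{ZWM15} for identifying the obstacle to weak monotonicity. They
also ask whether their translation of combined linear interpretations into one
echelon-form interpretation extends to more general combinations.
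\Cref{cor:blocks} gives such an extension, in the form of a containment in a
sign-ordered interpretation.

Lexicographic products over a partially ordered index set are classical. The
formula in \cref{def:guarded} is a variant for order pairs of the priority
operator studied by Grosof~\cite{G91} and by Andr\'eka, Ryan and
Schobbens~\cite{ARS02}, and the transitivity argument in \cref{lem:preorder} is
the usual one. Our contribution is to identify the priority relation that
closure under contexts dictates, and to prove it optimal. According
to~\cite{ARS02}, every priority operator can be expressed by two binary
operators, a lexicographic one and a symmetric one. \Cref{thm:separation} shows
that for reduction pairs the lexicographic one alone is not enough. It does not
concern constructions that also use the symmetric one.

The idea of keeping those differences that stay positive in every context is
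related to the \emph{core} of a matrix interpretation, introduced by Hofbauer and
Waldmann~\cite{HW06} and recently revisited by Thiemann et al.~\cite{THLW26}.
The encoding of word equality by a square in \cref{thm:undecidable}(b) is a
standard device from the theory of weighted automata.

For non-cancellative classes such as max/plus interpretations and weighted path
orders~\cite{YKS15}, we have shown optimality only relative to the profile. We
have also left open whether the inclusion ${>_1} \subseteq {\geqslant_2}$ in
\cref{cor:exact} is decidable for the classes of \cref{prop:cancellative} when a
pair is not unbounded. Finally, the methods have not been implemented. The guard
relation is a propositional formula in the profile, so it should fit into
existing SMT encodings, but its effect on benchmark problems remains to be
measured.

\end{document}
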